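# Which local boundary conditions make the Dirac Cauchy problem well-posed?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Große and Murro proved that the Dirac equation with the MIT condition is well-posed on globally hyperbolic spacetimes with timelike boundary. Later results cover dissipative conditions and conditions of uniform Lopatinskii type. We attach a family of matrices $K$ to a local boundary condition. If $K$ is smoothly similar to a contraction, the problem is well-posed, with no loss of derivatives and with causal propagation. Conversely, well-posedness forces $K$ to be locally uniformly similar to a contraction. The sufficient condition contains both known classes and is strictly weaker than their union. In spacetime dimension four we obtain explicit necessary and sufficient inequalities, valid outside a two‑torus of exceptional boundary matrices. We also show that no pointwise criterion exists once that torus is allowed.

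## 1. Setting and known results

Let $(M,g)$ be globally hyperbolic with timelike boundary, of dimension $n+1\ge3$. By [AFS], $M=\mathbb R\times\Sigma$ and $g=-\beta^2dt^2+h_t$, where the slices $\Sigma_t$ are Cauchy hypersurfaces. The causal relation is closed. For compact $\Omega$ and a Cauchy hypersurface $\Sigma'$, the sets $J^\pm(\Omega)\cap J^\mp(\Sigma')$ are compact. Only the conformal class of $g$ matters below, so we take $\beta=1$. Neither $\Sigma$ nor $\partial\Sigma$ need be compact.

A first-order operator $L$ on a Hermitian bundle $S\to M$ is of *Dirac type* if its symbol, defined by $[L,\phi]=\sigma(d\phi)$, satisfies
$$\sigma(\zeta_0\,dt+\xi)=\zeta_0+\alpha(\xi),\qquad \alpha(\xi)^*=\alpha(\xi),\qquad\alpha(\xi)^2=|\xi|^2\qquad(\xi\in T^*\Sigma_t).$$
The smooth zero-order term is arbitrary. The Dirac operator has this form after multiplication by the inverse of its symbol at $dt$. So do its massive, twisted and Weyl versions.

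Let $\nu$ be the outward unit conormal. Split $S|_{\partial M}=S^+\oplus S^-$ into the $\pm1$ eigenbundles of $\alpha(\nu)$, which have equal rank. A *local boundary condition* is a smooth subbundle $B\subset S|_{\partial M}$. The main case is a graph
$$B_R=\{u_-=Ru_+\},\qquad R:S^+\to S^-.$$

Consider the problem
$$Lu=f\ \text{ on }J^+(\Sigma'),\qquad u|_{\Sigma'}=h,\qquad u|_{\partial M}\in B,\tag{1}$$
where $\Sigma'$ is a smooth spacelike Cauchy hypersurface. Data $f\in C_c^\infty(M,S)$ and $h\in C_c^\infty(\Sigma',S)$ determine a formal Taylor series for $u$ along $\Sigma'$. They are *compatible* if this series satisfies the boundary condition to infinite order at $\partial\Sigma'$. Data supported in the interior, as in [GrM], are always compatible.

**Definition.** $B$ is *causally well-posed* if, for every $\Sigma'$ and all compatible data, (1) has exactly one smooth solution, and this solution is supported in $J^+(\operatorname{supp}f\cup\operatorname{supp}h)$. Continuous dependence then follows from the closed graph theorem.

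$B$ is *well-posed* if, in addition, for each compact $\Omega\subset M$ there is a constant $C$ such that
$$\|u(t_1)\|_{L^2}\le C\Big(\|u(t_0)\|_{L^2}+\int_{t_0}^{t_1}\|Lu(t)\|_{L^2}\,dt\Big)\tag{E}$$
for all $t_0<t_1$ and all smooth $u$ on $[t_0,t_1]\times\Sigma$ that are supported in $\Omega$ and have boundary values in $B$.

### Previous results

* Große and Murro [GrM] treated the MIT condition and other flux-free conditions. These have unitary $R$.
* Ginoux and Murro [GiM, Theorem 1.2 and §3] treated symmetric hyperbolic systems with maximally dissipative conditions. Here this means $\|R\|\le1$, for some fibre metric in which $L$ is symmetric. To my knowledge this is the best previous result for local conditions in this geometric setting.
* Kreiss's theory [Kr] treats the uniform Lopatinskii condition, which the MIT condition violates. Métivier [Me] proves well-posedness and the sharp propagation speed under this condition, for a class containing the systems of constant multiplicity.
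* Necessary conditions for general mixed problems, obtained by freezing coefficients, go back to Agemi and Shirota [AS] and Kajitani [Ka]. For scalar second-order equations, Agemi [Ag] proved that $L^2$ well-posedness is equivalent to that of all frozen problems. Ohkubo and Shirota [OS] treat some non-uniform first-order problems under structural hypotheses on the characteristic roots and the Lopatinskii determinant; their results may overlap with special cases of Theorem 3(a),(b). The rank-two constant-coefficient case is classical [ST, Example 25].

Self-adjoint realizations of the stationary operator are studied in [GUV, DP]. Nonlocal conditions, which we do not consider, are studied in [DGM, BG].

## 2. New results

For $p\in\partial M$, let $\omega$ range over the unit covectors orthogonal to $dt$ and $\nu$. Then $\alpha(\omega)$ interchanges $S^+$ and $S^-$. Define
$$K(p,\omega)=\alpha(\omega)R(p)\in\operatorname{End}S_p^+,\qquad \varrho(p)=\max_\omega\,\big(\text{spectral radius of }K(p,\omega)\big).$$
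The uniform Lopatinskii condition is equivalent to $\varrho<1$ (see §5).

**Theorem 1 (sufficiency).** *Suppose there is a smooth positive definite $H(p,\omega)\in\operatorname{End}S_p^+$ with*
$$K^*HK\le H.\tag{S}$$
*Then $B_R$ is well-posed. If equality holds in (S), it is well-posed in both time directions.*

Dissipative conditions correspond to $H=1$. The condition $\varrho<1$ also implies (S), as shown in §6. In §7 we give conditions that satisfy (S), violate the uniform Lopatinskii condition, and are not dissipative for any fibre metric.

**Theorem 2 (necessity).**

*(a) If $B_R$ is causally well-posed, then $\varrho\le1$ everywhere.*

*(b) If a local boundary condition is well-posed, it is a graph $B_R$, and $\sup_{j\ge0,\,\omega}\|K(p,\omega)^j\|$ is locally bounded in $p$.*

We use the Kreiss matrix theorem [RM, §4.9]. It states that, for a family of matrices $K$ of fixed size, the following are equivalent, with constants uniform over the family:

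* $\|K^j\|\le C$ for all $j\ge0$;
* $(|\lambda|-1)\|(\lambda-K)^{-1}\|\le C$ for $|\lambda|>1$;
* each $K$ satisfies $K^*HK\le H$ for some $H$ with $C^{-1}\le H\le C$.

Thus Theorems 1 and 2(b) differ only in the regularity of $H$. In the following cases the gap closes.

**Theorem 3 (exact criteria).**

*(a) Suppose every eigenvalue of modulus one of every $K(p,\omega)$ is algebraically simple. Then $B_R$ is well-posed if and only if $\varrho\le1$.*

*(b) Suppose $S$ has rank two, or has rank four and $n\ge4$. Then $B_R$ is well-posed if and only if $\|R\|\le1$. This covers Dirac spinors in spacetime dimensions 3 and 5, and Weyl spinors in dimensions 4 and 6.*

*(c) On the Minkowski half-space, with constant $\alpha$ and $R$, the condition $B_R$ is well-posed if and only if $\sup_{j,\omega}\|K(\omega)^j\|<\infty$.*

*(d) Suppose the number of distinct eigenvalues of $K$ is constant. Then $B_R$ is well-posed in both time directions if and only if every $K(p,\omega)$ is diagonalizable with spectrum on the unit circle.*

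Apply (a) to $rR$ with $r\uparrow1$, and use Theorem 2. It follows that **in every dimension the $C^\infty$ closure of the set of well-posed $R$ is exactly $\{\varrho\le1\}$.**

For Dirac spinors in dimension $3+1$, each of $S^\pm$ splits into two lines of opposite chirality. In unit bases of these lines write
$$R=\begin{pmatrix}a&b\\c&d\end{pmatrix},$$
where $a$ and $d$ are the chirality-preserving entries. Call $R(p)$ *exceptional* if $b=c=0$ and $|a|=|d|=1$. The exceptional matrices form a two-torus in $\mathbb C^4$.

**Theorem 4 (dimension 3+1).**

*(a) If $R$ is nowhere exceptional, then $B_R$ is well-posed if and only if, at every boundary point,*
$$|\det R|\le1,\qquad |a|^2+|d|^2+2|bc|\le1+|\det R|^2,\qquad |ad|<1.\tag{2}$$

*(b) On flat $\mathbb R\times[0,\infty)\times\mathbb T^2$ there is a smooth $R(t)$ for which (E) fails, although $\|K^j\|\le2$ for all $j\in\mathbb Z$ and each value of $R$, taken as a constant condition, is well-posed in both time directions.*

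By (b), smoothness of $H$ in Theorem 1 cannot be replaced by boundedness, and the Dirac analogue of Agemi's freezing theorem is false.

The proof of Theorem 1 has two parts. In double-null coordinates, $H$ gives a purely tangential pseudodifferential symmetrizer. Existence and causality then follow by analytic continuation in $r$ for the conditions $B_{rR}$, starting from the absorbing condition $r=0$. The resulting series is a multiple reflection expansion, in the spirit of Balian–Bloch and [HJ].

## 3. Energy estimates

Assume (S) and fix a compact set $\Omega\subset M$.

### An adapted time function

Near $\partial M$, solve the eikonal equations $g(d\ell_\pm,d\ell_\pm)=0$ with $\ell_\pm=t$ and $d\ell_\pm=dt\mp\nu$ on $\partial M$. These problems are noncharacteristic, since $g(d\ell_\pm,\nu)\ne0$. Put
$$\tau_0=\tfrac12(\ell_++\ell_-),\qquad x=\tfrac12(\ell_+-\ell_-).$$
Then $x$ is a boundary defining function, $dx=-\nu$ on $\partial M$, and $\tau_0-t=O(x^2)$. Set
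$$\tau=t+\chi_0\,\chi_1(x/\varepsilon)(\tau_0-t).$$
Here $\chi_0$ is compactly supported in the collar and equals 1 near $\Omega\cap\partial M$, and $\chi_1\in C_c^\infty(\mathbb R)$ equals 1 near 0.

The function $\tau-t$ has compact support and is $O(\varepsilon)$ in $C^1$. Fix $\varepsilon$ so small that $|\tau-t|<1$ and all the functions $t+\lambda(\tau-t)$, $0\le\lambda\le1$, are temporal. We have $\tau=t$ on $\partial M$. Near $\Omega\cap\partial M$ we have
$$g(d\tau,dx)=0,\qquad g(dx,dx)=-g(d\tau,d\tau).\tag{3}$$

For complex $r$ with $|r|\le1$, write
$$\delta=1-|r|,\qquad \Gamma_ru=(u_--rRu_+)|_{\partial M}.$$
When $\delta=0$, the estimates below are asserted only for $\Gamma_ru=0$, and the term containing $\delta^{-1}$ is omitted.

**Proposition 5.** *There is a constant $C$, independent of $r,s_0,s_1$, such that every smooth $u$ on $\{s_0\le\tau\le s_1\}$ supported in $\Omega$ satisfies*
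$$\|u\|^2_{\tau=s_1}+\delta\|u_+\|_\partial^2\le C\big(\|u\|_{\tau=s_0}^2+\|Lu\|^2+\delta^{-1}\|\Gamma_ru\|_\partial^2\big).\tag{4}$$
*The norms are $L^2$ norms over the slices, the slab, and the part of $\partial M$ in the slab.*

**Proof.** By a partition of unity and Gronwall's lemma, we may assume that $u$ is supported in a small chart. In an interior chart, (4) is the usual estimate for symmetric hyperbolic systems. In a boundary chart use coordinates $(\tau,x,y)$ in which (3) holds.

*Normal form.* Put $L'=\sigma(d\tau)^{-1}L$ and $\alpha'(\xi)=\sigma(d\tau)^{-1}\sigma(\xi)$. Use the inner product $\langle\sigma(d\tau)\cdot,\cdot\rangle$. It makes $\alpha'$ Hermitian and equals the given inner product on $\partial M$.

Let $\bar\sigma(\zeta_0dt+\xi)=\zeta_0-\alpha(\xi)$. Polarizing $\sigma(\zeta)\bar\sigma(\zeta)=-g(\zeta,\zeta)$ gives
$$\alpha'(\xi)^2=g(\xi,\xi)/|g(d\tau,d\tau)|\qquad\text{for }\xi\perp d\tau.$$
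By (3), $\Theta=-\alpha'(dx)$ is an involution. Choose an orthonormal frame in which $\Theta=\operatorname{diag}(1,-1)$. Then
$$L'=\partial_\tau-\Theta\partial_x+Q,\qquad Q=\sum_jA^j\partial_{y_j}+V.$$
For $\eta\ne0$, let $\eta^\perp$ be the component of $\eta\cdot dy$ orthogonal to $d\tau$ and $dx$. It is nonzero and spacelike. Therefore
$$A(\eta):=\sum_jA^j\eta_j=a_0+a_1\Theta+a_2W,$$
where the $a_i$ are real scalars and $W$ is the Hermitian involution obtained by normalizing $\alpha'(\eta^\perp)$. It anticommutes with $\Theta$. At $x=0$ it equals $\alpha(\omega)$, where $\omega=\eta^\perp/|\eta^\perp|$.

*The symbol.* Let $H_+(\tau,x,y,\eta)$ be the matrix of $H(p,\omega)$, with $p$ and $\omega$ taken at $x=0$. On the lower block put $H_-=WH_+W$. Then $\mathbf H=\operatorname{diag}(H_+,H_-)$ commutes with $\Theta$ and $W$, and hence with $A(\eta)$. At $x=0$,
$$R^*H_-R=K^*HK\le H_+.\tag{5}$$

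Extend all coefficients and symbols to $y\in\mathbb R^{n-1}$ by substituting $\chi(y)y$ for $y$, where the cutoff $\chi$ equals 1 near the support of $u$. This preserves the pointwise relations above.

*The operator.* Choose $c>0$ with $H_\pm\ge2c$. Quantize $(H_\pm-c)^{1/2}$, cut off near $\eta=0$, in the variables $y$ only, and call the result $F_\pm$. The operators $\mathcal H_\pm=c+F_\pm^*F_\pm$ are self-adjoint of order zero and depend smoothly on $(\tau,x)$. They are bounded below by $c$ and have principal symbols $H_\pm$.

The sharp Gårding inequality for systems [LN] says that a self-adjoint operator of order zero with nonnegative principal symbol is bounded below by $-C_0\langle D_y\rangle^{-1}$. Apply it to (5), and add $C_0\langle D_y\rangle^{-1}$ to $\mathcal H_+$. The principal symbol is unchanged, and we obtain the exact operator inequality
$$R^*\mathcal H_-R\le\mathcal H_+\qquad\text{at }x=0.\tag{6}$$

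The operator $\mathcal H=\operatorname{diag}(\mathcal H_+,\mathcal H_-)$ commutes exactly with $\Theta$. Moreover, $\mathcal HQ+Q^*\mathcal H$ is bounded on $L^2$, because its symbol of order one is $i[\mathbf H,A]=0$. Integration by parts on a slice therefore gives
$$\frac{d}{d\tau}(\mathcal Hu,u)+\|u_+\|^2_{\mathcal H_+}-\|u_-\|^2_{\mathcal H_-}\le C\big(\|u\|^2+\|L'u\|^2\big),$$
where $\|v\|_{\mathcal H_\pm}^2=(\mathcal H_\pm v,v)_{L^2(dy)}$ at $x=0$.

By (6) and convexity,
$$\|u_-\|^2_{\mathcal H_-}\le\big(|r|\,\|u_+\|_{\mathcal H_+}+\|\Gamma_ru\|_{\mathcal H_-}\big)^2\le|r|\,\|u_+\|^2_{\mathcal H_+}+\delta^{-1}\|\Gamma_ru\|^2_{\mathcal H_-}.$$
Gronwall's lemma now gives (4). ∎

Fix $T$. Let $\|\cdot\|_m$ and $|\cdot|_m$ denote the Sobolev norms of order $m$ on $\{\tau\le T\}$ and on $\partial M\cap\{\tau\le T\}$.

**Proposition 6.** *Every smooth $u$ on $\{\tau\le T\}$ supported in $\Omega$ satisfies, with $C_m$ independent of $r$,*
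$$\|u\|_m^2+\delta|u_+|_m^2\le C_m\big(\|Lu\|_m^2+\delta^{-1}|\Gamma_ru|_m^2\big).\tag{7}$$

**Proof.** Let $\chi$ run through a finite partition of unity near $\Omega$. In a boundary chart, extend $R$ independently of $x$ and put
$$E(u_+,u_-)=(u_+,u_--rRu_+),\qquad Z^I=E^{-1}\partial_{\tau,y}^IE\chi,\qquad |I|\le m.$$
Then $(Z^Iu)_+=\partial^I(\chi u_+)$ and $\Gamma_rZ^Iu=\partial^I(\chi\Gamma_ru)$. In an interior chart put $Z^I=\partial^I\chi$, using all coordinates. Each $Z^I$ has scalar principal symbol, so $[L,Z^I]$ has order at most $m$, uniformly in $r$.

Let $e(s)$ be the sum of the squared $L^2(\{\tau=s\})$ norms of all spacetime derivatives of $u$ of order at most $m$. The identity $\partial_x=\Theta(\partial_\tau+Q-L')$ eliminates normal derivatives inductively. The traces on slices of the derivatives of $Lu$ of order less than $m$ are bounded by $C\|Lu\|_m$. Hence
$$e(s)\le C\sum\|Z^Iu\|^2_{\tau=s}+C\|Lu\|_m^2.$$

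Apply (4) to each $Z^Iu$, starting from a slice before $\Omega$. This gives
$$e(s)\le C\Big(\int_{-\infty}^se+\|Lu\|_m^2+\delta^{-1}|\Gamma_ru|_m^2\Big).$$
For $s=T$, the right side also bounds $\delta|u_+|_m^2$. Gronwall's lemma proves (7). ∎

## 4. Proof of Theorem 1

The only existence theorem we use is the following case of [GiM, Theorem 1.2 and §3]: *for every Dirac-type operator, the absorbing condition $u_-=0$ is causally well-posed.* Let $G_0$ be its retarded solution operator.

Boundary data can be included as follows. Given a compactly supported smooth section $\psi$ of $S^-$, extend it to $\tilde\psi\in C_c^\infty(M,S)$ and set
$$P\psi=\tilde\psi-G_0L\tilde\psi.\tag{8}$$
Then $LP\psi=0$ and $(P\psi)_-=\psi$. By uniqueness, $P\psi$ does not depend on the extension. Shrinking the extension shows that $\operatorname{supp}P\psi\subset J^+(\operatorname{supp}\psi)$. A partition of unity in $t$ extends $P$ to sections supported in the causal future of a compact set.

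### Step 1. A causal solution

Let $f\in C_c^\infty(M,S)$ and $J=J^+(\operatorname{supp}f)$. Let $Y$ be the space of smooth sections of $S^-$ supported in $J\cap\partial M$. Define
$$\mathcal T:Y\to Y,\qquad \mathcal T\psi=R(P\psi)_+.$$
Fix $m$ and $T$, and use §3 with $\Omega=J\cap\{t\le T+1\}$. Estimate (7) with $r=0$ gives
$$\|P\psi\|_m+|\mathcal T\psi|_m\le C|\psi|_m.$$
So $\mathcal T$ extends to a bounded operator on the Hausdorff completion $Y_m$ of $(Y,|\cdot|_m)$.

For $|r|<1$ we have $\Gamma_rP\psi=(1-r\mathcal T)\psi$. Estimate (7) then bounds $|\mathcal T\psi|_m$ by $C\delta^{-1}|(1-r\mathcal T)\psi|_m$. Consequently
$$|\psi|_m\le C\delta^{-1}|(1-r\mathcal T)\psi|_m.$$
Thus $\mathcal T$ has no approximate eigenvalue of modulus greater than 1. A spectral value of maximal modulus is always an approximate eigenvalue. Hence the spectral radius of $\mathcal T$ on $Y_m$ is at most 1.

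Put $\psi_0=R(G_0f)_+$. Since $m$ and $T$ are arbitrary, the series
$$u_r=G_0f+\sum_{j\ge1}r^jP\,\mathcal T^{j-1}\psi_0\tag{9}$$
converges in $C^\infty(M,S)$ for $|r|<1$. Every term is supported in $J$. By construction, $Lu_r=f$ and $\Gamma_ru_r=0$.

By (7), $\|u_r\|_m\le C\|f\|_m$ uniformly in $r$. Sobolev embedding and the Arzelà–Ascoli theorem give a $C^\infty$ limit $Gf$ along a sequence $r\uparrow1$. It satisfies
$$LGf=f,\qquad \Gamma_1Gf=0,\qquad \operatorname{supp}Gf\subset J^+(\operatorname{supp}f).$$

### Step 2. The adjoint problem and uniqueness

The boundary term $\langle\alpha(\nu)u,v\rangle$ in Green's formula vanishes when $u\in B_R$ and $v_+=R^*v_-$. After time reversal, $L^*$ is of Dirac type, with $\alpha$ replaced by $-\alpha$ and with $S^\pm$ interchanged. The matrix attached to the adjoint condition is
$$-\alpha(\omega)R^*=-\alpha(\omega)K^*\alpha(\omega).$$
Condition (S) says that $H^{1/2}KH^{-1/2}$ is a contraction, so it implies $KH^{-1}K^*\le H^{-1}$. The adjoint problem therefore satisfies (S), with the matrix $\alpha(\omega)H^{-1}\alpha(\omega)$.

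By Step 1, each $\phi\in C_c^\infty(M,S)$ equals $L^*v$ for a smooth $v$ that satisfies the adjoint condition and is supported in $J^-(\operatorname{supp}\phi)$. If $u$ solves (1) with zero data, Green's formula gives $\int_{J^+(\Sigma')}\langle u,\phi\rangle=0$. Hence $u=0$.

In particular $Gf=\lim_{r\uparrow1}u_r$. That is, the reflection series (9) is Abel summable to the retarded Green operator.

### Step 3. Cauchy data

Formula (8), with $G$ in place of $G_0$, solves $Lw=0$, $\Gamma_1w=\psi$ with causal support.

Let $f,h$ be compatible. By Borel's lemma, their formal solution is the Taylor series along $\Sigma'$ of some $u^0\in C_c^\infty(M,S)$. We may take $u^0$ supported in any given neighbourhood of $\operatorname{supp}f\cup\operatorname{supp}h$.

The sections $f-Lu^0$ and $-\Gamma_1u^0$ vanish to infinite order on $\Sigma'$ and $\partial\Sigma'$, respectively. They therefore stay smooth when set equal to zero in the past of $\Sigma'$. Let $w$ be the retarded solution with these truncated interior and boundary data. Then $u^0+w$ solves (1). The support statement follows from uniqueness, by shrinking the neighbourhood.

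### Step 4. The inequality (E)

We must pass from the slices of $\tau$ to those of $t$. Let $\Omega_1\subset\{|t|\le T\}$ be a compact neighbourhood of the compact set in (E). We may assume $t_0,t_1\in[-T,T]$. Construct $\tau$ for the compact set
$$\big(J^+(\Omega_1)\cup J^-(\Omega_1)\big)\cap\{|t|\le T+1\}.$$

Let $\phi$ be a smooth section over $\Sigma_{t_1}$, supported in $\Omega_1\setminus\partial M$. Solve $L^*v=0$ with $v(t_1)=\phi$. Use the adjoint condition for $t\le t_1$, and the absorbing condition for the Dirac-type operator $-L^*$ for $t\ge t_1$. The two pieces have the same Taylor series at $t_1$, so $v$ is smooth.

For fixed $s\in[-T,T]$, the hypersurfaces $\{t+\lambda(\tau-t)=s\}$, $0\le\lambda\le1$, are uniformly spacelike graphs over $\Sigma$ with a common boundary. Let $\Phi(\lambda)$ be the flux through them of the current $\zeta\mapsto\langle\sigma(\zeta)v,v\rangle$. This current has divergence $O(|v|^2)$, and there is no lateral boundary term. Hence $|\Phi'|\le C\Phi$. It follows that $\|v\|_{t=s}$ and $\|v\|_{\tau=s}$ are uniformly comparable.

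Since $\tau=t$ on $\partial M$, Proposition 5 for the adjoint problem applies on $\{s\le\tau\le t_1\}$. It gives $\|v(s)\|\le C\|\phi\|$ for $-T\le s\le t_1$. Now (E) follows from Green's formula
$$(u(t_1),\phi)=(u(t_0),v(t_0))+\int_{t_0}^{t_1}(Lu,v)\,dt$$
by taking the supremum over $\|\phi\|\le1$.

### Step 5. Both time directions

If $K^*HK=H$, then $R$ is invertible. For the time-reversed problem, the matrix attached to $B_R$ is
$$-\alpha(\omega)R^{-1}=-\alpha(\omega)K^{-1}\alpha(\omega).\tag{10}$$
It preserves the form $\alpha(\omega)H\alpha(\omega)$, so Steps 1–4 apply backwards in time. ∎

## 5. Proof of Theorem 2

Fix $p\in\partial M$. Choose coordinates $X=(t,x,y)$ centred at $p$ such that $M=\{x\ge0\}$ locally and the metric is Minkowskian at $p$. The frozen principal part of $L$ is
$$L_0=\partial_t-\Theta\partial_x+\alpha(\partial_y),\qquad\Theta=\alpha(\nu).$$
For nonzero complex $z$ and $\mu$, put
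$$s=\tfrac\mu2(z-z^{-1}),\qquad\kappa=\tfrac\mu2(z+z^{-1}),\qquad\theta=i\mu\omega.$$
Direct substitution shows that, for $v\in S_p^+$, the function
$$e^{st-\kappa x+\theta\cdot y}\,\big(v,\ iz\,\alpha(\omega)v\big)\tag{11}$$
is annihilated by $L_0$. It satisfies the frozen boundary condition exactly when $Kv=izv$.

For $\mu>0$, $\operatorname{Re}z>0$ and $|z|>1$, these are the decaying modes of Kreiss's theory with nonzero tangential frequency. The closure of the family of their boundary spaces consists of the spaces $\{u_+=w\,\alpha(\omega)u_-\}$ with $|w|\le1$. So the uniform Lopatinskii condition is $\varrho<1$, as claimed in §2.

### Proof of (a)

We use Lax's method of asymptotic solutions, adapted to mixed problems in [Ka]. Suppose $K(p,\omega)$ has an eigenvalue $iz$ with $|z|>1$. Take $\mu=\operatorname{sgn}\operatorname{Re}z$ if $\operatorname{Re}z\ne0$, and $\mu=1/z$ otherwise. In both cases
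$$\operatorname{Re}\kappa>0,\qquad\operatorname{Re}s>|\operatorname{Re}\theta|.\tag{12}$$
Let $\mathcal P$ be the space of vector polynomials in $X$ multiplied by $e^{st-\kappa x+\theta\cdot y}$. Write $R_0=R(p)$.

*Claim.* For every $F\in\mathcal P$ and every $S^-$-valued $\psi\in\mathcal P|_{x=0}$, there is $U\in\mathcal P$ with $L_0U=F$ and $(U_--R_0U_+)|_{x=0}=\psi$.

We use the following fact. If a square matrix $\mathcal M$ of formal power series has nonzero determinant, then $\mathcal M(\partial)$ is surjective on vector polynomials. Indeed, its dual map is multiplication by $\mathcal M^{\mathsf T}$ on formal power series, which is injective. Applying this to $L_0$, conjugated by the exponential, reduces the claim to the case $F=0$.

For complex $\zeta'=(s',\theta')$ near $\zeta=(s,\theta)$, let $\kappa'$ be the holomorphic branch of $(s'^2-\theta'\cdot\theta')^{1/2}$ through $\kappa$. For $v\in S_p^-$, the function
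$$e^{s't-\kappa'x+\theta'\cdot y}\Big(-\frac{\alpha(\theta')v}{s'+\kappa'},\ v\Big)$$
is annihilated by $L_0$. The frozen boundary operator maps it to $e^{s't+\theta'\cdot y}\mathcal M(\zeta')v$, where
$$\mathcal M(\zeta')=1+\frac{R_0\,\alpha(\theta')}{s'+\kappa'}.$$
Linear combinations of $\zeta'$-derivatives of these solutions at $\zeta$ lie in $\mathcal P$. By Leibniz's rule, they realize all boundary data of the form
$$e^{st+\theta\cdot y}\mathcal M(\zeta+\partial_{t,y})\,q(t,y),\qquad q\text{ a polynomial}.$$
Along the curve obtained by varying $z$, we have $\det\mathcal M=\det(1-K/(iz))$, which is not identically zero. The claim follows.

Use a frame adapted to $S^\pm$. After the substitution $X\mapsto\varepsilon X$, Taylor expansion gives $\varepsilon L\sim\sum\varepsilon^jL_j$ and $R\sim\sum\varepsilon^jR_j$, with polynomial coefficients. Let $U_0$ be the mode (11) for an eigenvector $v$. By the claim, we can successively find $U_j\in\mathcal P$ with
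$$L_0U_j=-\sum_{i=1}^jL_iU_{j-i},\qquad (U_j)_--R_0(U_j)_+=\sum_{i=1}^jR_i(U_{j-i})_+\ \text{ at }x=0.$$

Let $\mathcal C_\gamma=\{x\ge0,\ |(x,y)|\le-(1+\gamma)t\}$. By (12), for small $\gamma>0$ the exponential is $O(e^{-c|X|})$ on $\mathcal C_{2\gamma}$. Choose two cutoffs:

* $\chi_1$ has bounded derivatives, equals 1 near $\mathcal C_\gamma$, and is supported in $\mathcal C_{2\gamma}\cup\{|X|\le1\}$. Then each $\chi_1U_j$ is a Schwartz function on the half-space.
* $\chi_0$ equals 1 near $p$, and its support is so small that $J^-(p)\cap\operatorname{supp}\chi_0\subset\mathcal C_\gamma$.

Put
$$w_\varepsilon(X)=\chi_0(X)\sum_{j=0}^N\varepsilon^j(\chi_1U_j)(X/\varepsilon).$$
For each $m$, the boundary error $\Gamma_1w_\varepsilon$ is $O(\varepsilon^{N-m})$ in $C^{m+1}$. Subtract an extension of this error of the same size, and call the result $u_\varepsilon$. Then $\Gamma_1u_\varepsilon=0$ and $Lu_\varepsilon=F_1+F_2$. Here $F_1=O(\varepsilon^{N-m})$ in $C^m$. The term $F_2$ contains the derivative of $\chi_1$ and is supported outside $J^-(p)$. All supports lie in a fixed compact set.

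Suppose $B_R$ is causally well-posed, with retarded solution operator $G$. The closed graph theorem gives an $m$ such that $|GF(p)|\le C\|F\|_{C^m}$ for $F$ supported in that compact set. By uniqueness and causality,
$$u_\varepsilon(p)=GF_1(p)=O(\varepsilon^{N-m}).$$
For $N=m+1$ this contradicts $u_\varepsilon(p)\to U_0(0)\ne0$. ∎

### Proof of (b)

Use an orthonormal frame in which $B$ is constant. Apply (E) to $u(X/\varepsilon)$ and let $\varepsilon\to0$. This gives
$$\|u(0)\|\le C\int_{-\infty}^0\|L_0u\|\,dt$$
for compactly supported $u$ on $\{t\le0,\ x\ge0\}$ with boundary values in $B_p$. By cutting off, it extends to Schwartz functions. The constant is locally uniform in $p$.

Take $u=e^{st+i\eta\cdot y}U(x)\chi(y/l)$ and let $l\to\infty$. For $\operatorname{Re}s>0$, real $\eta$, and Schwartz $U$ with $U(0)\in B_p$, we obtain
$$\operatorname{Re}s\,\|U\|_{L^2(\mathbb R_+)}\le C\,\|(s-\Theta\partial_x+i\alpha(\eta))U\|_{L^2(\mathbb R_+)}.\tag{13}$$

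*$B$ is a graph.* Taking $\eta=0$, $s=1$ and $U=e^{-x}v$ with $v\in B_p\cap S_p^-$ shows that $B\cap S^-=0$.

Let $B^\dagger=(\alpha(\nu)B)^\perp$. Pair a section having boundary values in $B^\dagger$ with the solutions of $Lu=0$ whose initial data are supported in the interior. As in Step 4, Green's formula and (E) give the backward version of (E) for $(L^*,B^\dagger)$. The preceding argument then gives $B^\dagger\cap S^+=0$. Since $\operatorname{rk}B+\operatorname{rk}B^\dagger=\operatorname{rk}S$, both bundles have half rank. Hence $B=B_R$ for some $R$.

*The resolvent bound.* Let $|\lambda|>1$ and $\operatorname{Im}\lambda>0$. Put $z=-i\lambda$ and $\mu=1$, and write
$$U_z(v)=e^{-\kappa x}\big(v,\,iz\,\alpha(\omega)v\big).$$
Replacing $z$ by $z'=1/\bar z$ replaces $(s,\kappa,\lambda)$ by $(-\bar s,\bar\kappa,1/\bar\lambda)$. For $w\in S_p^+$ set
$$U=U_z(v)+U_{z'}(v'),\qquad v=(1/\bar\lambda-K)w,\qquad v'=-(\lambda-K)w.$$
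Then $U(0)\in B_p$. The operator in (13), with $\eta=\omega$, maps $U$ to $2\operatorname{Re}s\,U_{z'}(v')$. Hence $\|U_z(v)\|\le C'\|U_{z'}(v')\|$, with $C'=2C+1$.

Since $\|U_z(v)\|^2=(1+|z|^2)|v|^2/(2\operatorname{Re}\kappa)$, this says
$$|(1-\bar\lambda K)w|\le C'|(\lambda-K)w|.$$
The identity $|\lambda|^2-1=\bar\lambda(\lambda-K)-(1-\bar\lambda K)$ now gives
$$(|\lambda|-1)|w|\le C'|(\lambda-K)w|.$$
Replacing $\omega$ by $-\omega$ covers $\operatorname{Im}\lambda<0$, and continuity covers real $\lambda$. The Kreiss matrix theorem completes the proof. ∎

## 6. The exact criteria

### Proof of Theorem 3

**(a)** Necessity is Theorem 2(a). For sufficiency, (S) is convex in $H$, so it is enough to construct $H$ near each $(p_0,\omega_0)$ and use a partition of unity.

The unimodular eigenvalues at that point continue to smooth simple eigenvalues $\lambda_j$, with smooth Riesz projections $\Pi_j$, $j\ge1$. We have $|\lambda_j|\le1$ because $\varrho\le1$. Put $\Pi_0=1-\sum_{j\ge1}\Pi_j$. Choose $m$ with $\|(K\Pi_0)^m\|<1$ at the point, and hence nearby. The matrix
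$$H=\sum_{j\ge1}\Pi_j^*\Pi_j+\sum_{i=0}^{m-1}(K^i\Pi_0)^*(K^i\Pi_0)$$
is smooth and positive definite. It satisfies
$$\langle(H-K^*HK)v,v\rangle=\sum_{j\ge1}(1-|\lambda_j|^2)|\Pi_jv|^2+|\Pi_0v|^2-|K^m\Pi_0v|^2\ge0.$$

**(b)** By Theorems 1 and 2(a), it suffices to show that $\varrho=\|R\|$. In rank two, $K$ is a scalar of modulus $\|R\|$.

In rank four, let $\alpha_1,\alpha_2,\alpha_3$ correspond to three orthonormal covectors orthogonal to $dt$ and $\nu$. Identify $S^-$ with $S^+\cong\mathbb C^2$ by $\alpha_1$. For $\omega$ in the span of these covectors, $\alpha(\omega)$ becomes $\omega_1+i\omega_2\sigma_1+i\omega_3\sigma_2$, with Pauli matrices $\sigma_1,\sigma_2$.

These matrices act on $\mathbb{CP}^1=S^2$ as all the rotations with axis in one fixed plane. Any point can be moved to any other by such a rotation: choose an axis that also lies in their bisecting plane. Take unit vectors $v,w$ with $Rv=\|R\|w$, and choose $\omega$ with $\alpha(\omega)w\in\mathbb Cv$. Then $K$ has an eigenvalue of modulus $\|R\|$.

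**(c)** Necessity is Theorem 2(b). Conversely, the Kreiss matrix theorem gives matrices $H(\omega)$ satisfying (S), uniformly bounded above and below. Take $\tau=t$ and Fourier transform the principal part of $L$ in $y$.

For each $\eta\ne0$, the last part of the proof of Proposition 5 applies, with the constant matrix $\mathbf H(\eta)$ in place of $\mathcal H$. It gives (4) at frequency $\eta$, with a constant independent of $\eta$. Integrate over $\eta$ and absorb the zero-order term by Gronwall's lemma. The adjoint problem is treated in the same way. The rest of the proof of forward well-posedness used (S) only through these two estimates.

**(d)** Theorem 2(b) in both time directions, together with (10), shows that $K$ and $K^{-1}$ are power bounded. So $K$ is diagonalizable with unimodular spectrum. Conversely, the eigenprojections $\Pi_j$ are locally smooth, because the number of eigenvalues is constant. Then $H=\sum\Pi_j^*\Pi_j$ satisfies $K^*HK=H$. ∎

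### Proof of Theorem 4(a)

Let $\alpha_1,\alpha_2$ correspond to orthonormal covectors orthogonal to $dt$ and $\nu$. The chirality operator $-i\alpha_1\alpha_2\alpha(\nu)$ commutes with every $\alpha(\xi)$. Choose a unit eigenbasis for it in $S^+$, and transport this basis to $S^-$ by $\alpha_1$. Then
$$K=\operatorname{diag}(z,\bar z)\,R,$$
where $z$ runs over the unit circle as $\omega$ does.

We first compute $\varrho$. This is the $2\times2$ case of Doyle's structured singular value [Do]. The spectrum of $K$ depends only on $z,a,d$ and $bc$. So we may replace $R$ by the matrix $R'$ with the same diagonal and with both off-diagonal entries equal to $\sqrt{bc}$. Clearly $\varrho\le\|R'\|$, with equality if $R'$ is a multiple of a unitary matrix.

Otherwise the singular values of $R'$ are distinct. Write $R'v=\|R'\|w$ with unit vectors $v,w$. The matrices $R'^*R'$ and $R'R'^*$ have the same eigenvalues and the same diagonal. Their top eigenvectors therefore satisfy $|v_j|=|w_j|$ for $j=1,2$. Thus $\operatorname{diag}(z,\bar z)w\in\mathbb Cv$ for some $z$, and again $\varrho=\|R'\|$.

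The eigenvalues of $R'^*R'$ have sum $|a|^2+|d|^2+2|bc|$ and product $|\det R|^2$. Hence the first two inequalities in (2) are equivalent to $\varrho\le1$. They imply $|a|,|d|\le1$.

Assume (2). Then $|\operatorname{tr}K|\le|a|+|d|<2$, so $K$ has no double unimodular eigenvalue. Theorem 3(a) gives well-posedness.

Conversely, let $B_R$ be well-posed, so that $\varrho\le1$. Suppose $|ad|=1$ at some point. Then $|a|=|d|=1$, and $\|R'\|\le1$ forces $bc=0$. Since $R$ is not exceptional, exactly one of $b,c$ is nonzero. Choose $z$ with $az=d\bar z$. Then $K$ is a nontrivial Jordan block with a unimodular eigenvalue, contradicting Theorem 2(b). ∎

### Proof of Theorem 4(b)

The example amplifies a surface wave. It is a boundary analogue of Strang's examples for the Cauchy problem [St].

Let $L$ be the flat massless operator on $\mathbb R\times[0,\infty)\times(\mathbb R/2\pi\mathbb Z)^2$, and use the bases above. Put
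$$N_1=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad D=\operatorname{diag}(2,1),\qquad N_2=DN_1D^{-1}.$$
Then $e^{\pi N_i/2}=N_i$ and $N_2N_1=\operatorname{diag}(-2,-\tfrac12)$.

For $j\ge1$ let $I_j=[2^{-j},2^{1-j}]$. Choose a smooth $N(t)$, supported in the interior of $I_j$, consisting of $2j$ successive pulses with disjoint supports. The pulses are alternately of the form $\phi(t)N_1$ and $\phi(t)N_2$, each with a real $\phi$ of integral $\pi/2$. The solution of $\dot v=Nv$ that starts at $(1,0)$ ends at $(-2)^j(1,0)$.

For a large integer $k=k_j$, put $Z=e^{N/k}$ and $R=iZ$ on $I_j$. At all other times put $R=i\,\mathrm{Id}$. If the $k_j$ grow fast enough, $R$ is smooth. Each value of $R$ is either unitary or the conjugate of a unitary matrix by $D$. Since $D$ commutes with $\operatorname{diag}(z,\bar z)$, all integer powers of $K$ have norm at most 2. Each frozen condition satisfies (S) with equality, with $H=1$ or $H=D^{-2}$.

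On sections proportional to $e^{iky_1}$,
$$Lu=\big((\partial_t-\partial_x)u_++iku_-,\ (\partial_t+\partial_x)u_-+iku_+\big).$$
Let $v_k$ solve $\dot v_k=k\sinh(N/k)v_k$ on $I_j$, starting at $(1,0)$. With a fixed cutoff $\chi$ equal to 1 near $x=0$, set
$$u=\chi(x)e^{iky_1}(w,\,iZw),\qquad w=\sqrt k\;e^{-kx\cosh(N/k)}\,v_k(t).$$
This section satisfies the boundary condition.

Since $\cosh(N/k)\pm\sinh(N/k)=Z^{\pm1}$, all terms of $Lu$ cancel except those containing $\dot Z$, $\partial_t\cosh(N/k)$ or $\chi'$. The first two factors are $O(k^{-1})$ and $O(k^{-2})$, and the terms with $\chi'$ are exponentially small. So, for fixed $j$ and $k\to\infty$,
$$\|Lu(t)\|=O(k^{-1}),\qquad \|u(t)\|\to c_0|v(t)|,$$
uniformly on $I_j$, with a constant $c_0>0$.

For $k_j$ large enough, the constant in (E) for the fixed compact set $[0,1]\times\operatorname{supp}\chi\times\mathbb T^2$ must therefore be at least $2^{j-1}$. This holds for every $j$, so (E) fails. ∎

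## 7. Examples

**The MIT condition.** In the notation of [GrM], this condition is $\mathcal Ju=u$, where $\mathcal J=-i\gamma(\mathsf n)$. The Hermitian involution $\mathcal J$ anticommutes with $\alpha(\nu)$ and commutes with $\alpha(\omega)$. So $R_{\rm MIT}=\mathcal J|_{S^+}$ is unitary and $K^2=1$. Theorem 1 with $H=1$ recovers the main theorem of [GrM] for $n\ge2$.

**A new condition for a single four-dimensional Dirac field.** In the notation of Theorem 4, take $|a|=1$, $c=d=0$, and any smooth $b\not\equiv0$. Then (2) holds, so the problem is well-posed. Since $\varrho=1$, the uniform Lopatinskii condition fails.

Any fibre metric in which all $\alpha(\xi)$ are Hermitian keeps the four chiral lines orthogonal and keeps $\alpha_1$ unitary. Passing to such a metric only rescales $b$. So $\|R\|>1$ wherever $b\ne0$, and the condition is not dissipative for any such metric.

**New time-reversible conditions on every spin spacetime with $n\ge3$.** Take two Dirac fields. Let $\xi\not\equiv0$ be any smooth covector field along $\partial M$ orthogonal to $dt$ and $\nu$, and put
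$$R=\begin{pmatrix}R_{\rm MIT}&\alpha(\xi)\\0&iR_{\rm MIT}\end{pmatrix}.$$
Then
$$K^2=\begin{pmatrix}1&Y(\omega)\\0&-1\end{pmatrix},\qquad Y(\omega)=\mathcal J\alpha(\xi)+i\,\alpha(\omega)\alpha(\xi)\alpha(\omega)\mathcal J.$$
Hence $K^4=1$, and $H=\sum_{j=0}^3(K^j)^*K^j$ satisfies $K^*HK=H$. By Theorem 1, the problem is well-posed in both time directions, for arbitrary masses and zero-order couplings. Again $\varrho=1$.

If this condition were dissipative for some fibre metric, all products of the matrices $K(p,\omega)$ at a fixed $p$ would be uniformly bounded. At a point where $\xi\ne0$, take $\omega_1$ parallel to $\xi$ and $\omega_2$ orthogonal to it. Then $Y(\omega_1)\ne Y(\omega_2)$. So $K(\omega_1)^2K(\omega_2)^2$ is unipotent and different from the identity, and its powers are unbounded. This condition therefore lies outside both previously known classes.
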